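# A shooting proof of well-posedness for the Newman lithium-ion battery model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Díaz, Gómez-Castro and Ramos gives local existence, uniqueness and a blow-up alternative for the Newman battery model with temperature. We give an elementary, self-contained proof. One shooting lemma for a planar ODE yields existence, uniqueness, a priori bounds and Lipschitz dependence of the electric potentials. It also identifies the exact solvability condition. This condition is automatic for Butler–Volmer kinetics. It is missing from the original statement, which fails without it.

## 1. Previous results and what is new

Wu, Xu and Zou [3] proved local existence for a battery model without particle diffusion, using Nash–Moser–De Giorgi estimates and Leray–Schauder theory. Xu [5] and Price and Xu [6] treat related models in higher dimensions, also by Leray–Schauder arguments. Ramos [2] proved uniqueness of the potentials up to a constant, and their existence for linearized kinetics. Kroener [4] proved local existence and uniqueness for a model that includes the particles.

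The general result, with particles, temperature, measurable coefficients and a general monotone flux, is Theorem 1 of Díaz, Gómez-Castro and Ramos [1]. Recent work such as [7] still relies on [1] and [4] for well-posedness, and I know of no other proof of this theorem. Numbered references to [1] are to its arXiv version.

We keep the outer frame of [1]: eliminate the potentials, then apply the contraction principle. The steps that carry the difficulty are replaced as follows.

| Step | In [1] | Here |
|---|---|---|
| Existence of the potentials | Minty–Browder theorem | Lemma 1 |
| Their uniqueness | Monotonicity, following [2] | Lemma 1 |
| Their dependence on the state | Implicit function theorem in Banach spaces, Lax–Milgram, differentiability of Nemytskii operators | Lemma 1 |
| Sup-norm estimate in the particles | Quoted from parabolic regularity theory, including [8] | An explicit barrier |
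| Blow-up alternative | Attributed to classical results | Proved directly |

Lemma 1 needs only the Picard–Lindelöf theorem and the intermediate and mean value theorems. The rest uses the contraction principle, Weierstrass approximation and Neumann eigenfunction expansions. No result from the battery literature is used.

The first-order form of the potential equations goes back to Newman and Tobias [9]. Shooting, truncation, barriers and heat polynomials are classical devices. The new point is to shoot *relative to an arbitrary trial function*. This gives an error bound whose constant does not depend on the kinetics, and three choices of trial function then settle the whole elliptic problem.

## 2. The model and the theorem

The electrodes are $J_-=[0,L_1]$ and $J_+=[L_1+\delta,L]$, and $J=J_-\cup J_+$. The interval between them is the separator. The quantities $R,D_s,\alpha_s$ are positive constants on each electrode. Put $\mathcal D=\{(x,r):x\in J,\ 0\le r\le R\}$.

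The unknowns are the electrolyte concentration $c(x,t)$, the particle concentration $u(x,r,t)$, the temperature $T(t)$, the electrolyte potential $\varphi_e(x,t)$ and the solid potential $\phi(x,t)$. The imposed current density is $q(t)=I(t)/A$. Set
$$
b=u|_{r=R},\qquad \psi=\varphi_e-\alpha_\varphi Tf(c),\qquad w=\phi-\psi .
$$
In [1], $c,u,b,\phi,\psi$ are called $c_{\rm e},c_{\rm s},c_{\rm s,B},\phi_{\rm s},\varphi_{\rm e,Li}$.

The reaction current $j$ vanishes in the separator. On $J$ it is
$$
j=g(x,c,b,T,w):=\bar j\big(x,c,b,T,\ w-\alpha_\varphi Tf(c)-U(x,c,b,T)\big).
$$
Let $\Delta$ be the Laplacian on radial functions in $\mathbb R^3$. The evolution equations are
$$
\partial_tc-\partial_x(D_e\partial_xc)=\alpha_ej,\qquad D_e\partial_xc=0\ \text{ at }x=0,L, \tag{1}
$$
$$
\partial_tu=D_s\Delta u,\qquad -D_s\partial_ru=\alpha_sj\ \text{ at }r=R, \tag{2}
$$
$$
T'=\theta,\qquad\text{where }\ \theta=-\alpha_T(T-T_{\rm amb})+F_T(c,b,\varphi_e,\phi,T). \tag{3}
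$$
At each time the potentials satisfy
$$
\int_0^L\kappa(c,T)\psi'\zeta'=\int_Jj\zeta\quad\forall\zeta\in H^1(0,L),\qquad \int_0^L\psi=0, \tag{4}
$$
$$
\int_J\sigma\phi'\zeta'+\int_Jj\zeta=q\,\big(\zeta(0)-\zeta(L)\big)\quad\forall\zeta\in H^1(J). \tag{5}
$$
Here $\alpha_e,\alpha_\varphi,\alpha_T,T_{\rm amb}$ are constants. The *physical range* is $c>0$, $0<b<c_{\max}$, $T>0$.

**Hypotheses.**

- **(H1)** $c_0\in H^1(0,L)$ and $u_0\in C(\mathcal D)$, with $c_0>0$, $0<u_0<c_{\max}$ and $T_0>0$. The function $q$ is piecewise continuous on $[0,t_I]$, with one-sided limits.
- **(H2)** $D_e$ and $\sigma$ belong to $L^\infty$ and have positive lower bounds. The function $\kappa$ is positive and $C^1$, and $f\in C^2(0,\infty)$.
- **(H3)** $\bar j(x,c,b,T,\eta)$ and $U(x,c,b,T)$ are $C^1$ for $x\in J$, $(c,b,T)$ in the physical range and $\eta\in\mathbb R$. Moreover $\partial_\eta\bar j>0$.
- **(H4)** $F_T$ is locally Lipschitz on the open subset of $H^1(0,L)\times C(J)\times H^1(0,L)\times H^1(J)\times\mathbb R$ given by the physical range.

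These are Assumptions 2.1–2.3 and 2.5 of [1], with less smoothness required of $\kappa,\bar j,U,F_T$. Regularity in $x$ is understood up to the ends of the electrodes, as the function spaces and operators of [1] require.

**Solutions.** The *state* is
$$
y=(c,u,T)\in X:=H^1(0,L)\times C(\mathcal D)\times\mathbb R .
$$
A solution on $[0,t_*)$ is a path $y\in C([0,t_*);X)$ in the physical range, starting at $y_0=(c_0,u_0,T_0)$, together with potentials. On each piece of a finite partition of the time interval we require that:

- the potentials are continuous in time with values in $H^1$ and satisfy (4)–(5), with one-sided values at partition points;
- $y$ solves the linear problems (1)–(3) with the resulting sources $j,\theta$.

This is the piecewise weak-mild solution of [1, Definitions 2.8 and 2.9], with the normalization of [1, Assumption 2.13].

For $p=(c,b,T,q)$ in the physical range, write $g_p(x,w)=g(x,c(x),b(x),T,w)$. Call $p$, or the corresponding pair $(y,q)$, **admissible** if there are constants $s_\pm$ with
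$$
\int_{J_\pm}g_p(x,s_\pm)\,dx=\mp q .
$$
This says that each electrode is able to carry the imposed current.

**Theorem.** *Assume (H1)–(H4).*

**(a)** *A solution exists for a short time if and only if $(y_0,q(0+))$ is admissible. In that case there is a unique maximal solution, defined on $[0,t_*)$ with $0<t_*\le t_I$, and every solution is a restriction of it.*

**(b)** *Suppose $t_*<t_I$. Take extrema over space and over the time interval $[0,t]$, and let $t\uparrow t_*$. Then either one of*
$$
\min b\to0,\quad \max b\to c_{\max},\quad \min c\to0,\quad \max c\to\infty,\quad \min T\to0,\quad \max T\to\infty \tag{6}
$$
*holds, or the kinetics saturate. Saturation means that $\max|w|\to\infty$, or that $y(t_*-)$ exists and $q$ jumps at $t_*$ to a value inadmissible for it.*

**(c)** *Suppose $\eta\mapsto\bar j(x,c,b,T,\eta)$ is onto $\mathbb R$ for all $(x,c,b,T)$, as it is for the Butler–Volmer flux. Then all data are admissible, and $t_*<t_I$ implies one of the alternatives (6).*

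Theorem 1 of [1] is (a) and (b) with admissibility and saturation omitted. Section 6 shows that each omission makes the statement false. Parts (a) and (b) are therefore the corrected theorem, with no added hypothesis on the flux. Part (c) recovers the printed conclusion exactly.

Unmarked norms of functions are supremum norms.

## 3. The potentials

**Lemma 1 (shooting).** *Let $\rho,e\in L^\infty(x_0,x_1)$ with $\rho\ge0$. Let $h(x,v)$ be continuous on $[x_0,x_1]\times\mathbb R$ and locally Lipschitz in $v$, uniformly in $x$. Suppose $\operatorname{sign}h(x,v)=\operatorname{sign}v$. Then*
$$
z'=h(x,v),\qquad v'=\rho\,(z+e),\qquad z(x_0)=z(x_1)=0
$$
*has a Lipschitz solution, and every solution satisfies*
$$
\|z\|\le\|e\|,\qquad \|v\|\le2\|\rho\|_{L^1}\|e\|.
$$

*Proof.* Put $m=\|e\|$ and $K=2m\|\rho\|_{L^1}$. Truncate the second equation by replacing $z$ with $\max(-m,\min(z,m))$. Solve with initial values $z(x_0)=0$, $v(x_0)=s$. Since $|v-s|\le K$, the solution exists on the whole interval and depends continuously on $s$. For $|s|>K$ the function $v$ has the sign of $s$ throughout, and hence so does $z(x_1)$. Thus some $s$ gives $z(x_1)=0$.

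Now take any solution of the boundary value problem, truncated or not. Suppose $\{z>m\}$ is nonempty, and consider one of its components. On it $v'\ge0$. Since $z=m$ at both ends, $z'$ is positive at some point of the component and negative at a later point. The same is then true of $v$, a contradiction. So $z\le m$, and by symmetry $z\ge-m$. In particular the truncation is inactive.

By Rolle's theorem $z'$, and hence $v$, vanishes somewhere. Therefore $\|v\|\le K$. ∎

For $M>1$, let $P_M$ be the set of $p=(c,b,T,q)\in C[0,L]\times C(J)\times\mathbb R^2$ such that
$$
\tfrac1M<c<M,\qquad \tfrac1M<b<c_{\max}-\tfrac1M,\qquad \tfrac1M<T<M,\qquad |q|<M, \tag{7}
$$
$$
\int_{J_\pm}g_p(x,-M)\,dx<\mp q<\int_{J_\pm}g_p(x,M)\,dx. \tag{8}
$$
These sets are open. Since $\partial_wg>0$, we have $\overline{P_M}\subset P_{M+1}$, and their union is the admissible set.

**Proposition 2.** *Problem (4)–(5) is solvable if and only if $p$ is admissible, and the solution is unique. On each $P_M$, the map $p\mapsto(\psi,\phi,j)$ is bounded and Lipschitz into $W^{1,\infty}(0,L)\times W^{1,\infty}(J)\times C(J)$.*

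*Proof.* Put $i=-\kappa\psi'$ and $k=-\sigma\phi'$. The weak equation in (4) says that $i'=j$ and $i(0)=i(L)=0$. Equation (5) says that $k'=-j$, $k(0)=k(L)=q$ and $k(L_1)=k(L_1+\delta)=0$. So $i+k=q$ on $J$, and on each electrode
$$
i'=g_p(x,w),\qquad w'=\rho i-\frac q\sigma,\qquad \rho:=\frac1\kappa+\frac1\sigma, \tag{9}
$$
with $i=0$ at the outer end and $i=q$ at the separator end.

Conversely, take solutions of (9) on both electrodes and set $i=q$ in the separator. Let $\psi$ be the primitive of $-i/\kappa$ with mean zero, and let $\phi=w+\psi$. Then $-\sigma\phi'=q-i$, so (4)–(5) hold. It therefore suffices to study (9) on one electrode $J_\pm$.

Call a Lipschitz function $W$ *balanced* if $\int_{J_\pm}g_p(x,W)\,dx=\mp q$. A solution $w$ is balanced. By monotonicity and continuity, so is some constant between $\min w$ and $\max w$. Thus admissibility is necessary.

For any balanced $W$, the function $g_p(x,W)$ has a primitive $i_W$ with the end values prescribed for $i$. Substitute $w=W+v$ and $i=i_W+z$. Then (9) becomes the problem of Lemma 1, with
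$$
h(x,v)=g_p(x,W+v)-g_p(x,W),\qquad \rho e=\rho i_W-\frac q\sigma-W'.
$$
Hence (9) has a solution, and every solution satisfies
$$
\|w-W\|+\|i-i_W\|\le\big(1+2\|\rho\|_{L^1}\big)\|e\|. \tag{10}
$$
We make three choices of $W$. Constants $C$ may depend on $M$ but not on $p\in P_M$. Note that $1/C\le\rho\le C$.

*Existence and bounds.* For $p\in P_M$, let $W$ be a balanced constant, which lies in $(-M,M)$. Then $\|i_W\|+\|e\|\le C$. So a solution exists and $\|w\|+\|i\|\le C$.

*Uniqueness.* Let $W$ come from a solution. Then $e=0$.

*Lipschitz dependence.* Let $p,\hat p\in P_M$ and $\varepsilon=\|p-\hat p\|$, and let $(\hat w,\hat\imath)$ be the solution for $\hat p$. By (8), the scalar function
$$
s\mapsto\int_{J_\pm}g_p(x,\hat w+s)\,dx\pm q
$$
has a zero in the interval $|s|\le M+\|\hat w\|$. Its derivative there is at least $1/C$, because $\partial_wg$ is positive and continuous and its arguments lie in a fixed compact set. Its value at $s=0$ is $O(\varepsilon)$, because $\hat w$ is balanced for $\hat p$. So the zero satisfies $|s|\le C\varepsilon$.

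Take $W=\hat w+s$. Then $\|i_W-\hat\imath\|\le C\varepsilon$, and (9) for $\hat p$ gives
$$
\rho e=\rho i_W-\hat\rho\,\hat\imath-\frac{q-\hat q}{\sigma}=O(\varepsilon).
$$
By (10), $\|w-\hat w\|+\|i-\hat\imath\|\le C\varepsilon$.

The assertions about $(\psi,\phi,j)$ follow from $j=g_p(x,w)$, $\psi'=-i/\kappa$, $\int\psi=0$, $\phi=w+\psi$ and $\phi'=(i-q)/\sigma$. ∎

## 4. The linear evolution

Here $S=(j,\theta)$ is a given source, so (1)–(3) are three independent linear problems. Equations (1) and (2) are understood in the usual weak sense, in the class $L^2(0,\tau;H^1)$. Equation (2) is solved separately for each $x$.

**Lemma 3.** *Let $0<\tau\le t_I$, $y_0\in X$ and $S\in C([0,\tau];C(J)\times\mathbb R)$. The linear problems (1)–(3) have a unique solution $y=G(y_0,S)\in C([0,\tau];X)$, and*
$$
\sup_{[0,\tau]}\|y\|_X\le C_0\big(\|y_0\|_X+\sqrt\tau\,\|S\|\big), \tag{11}
$$
*with $C_0$ independent of $\tau$, $y_0$ and $S$.*

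*Proof.* For $T$, integrate. Uniqueness for $c$ and $u$ follows by testing with Neumann eigenfunctions, which gives an ODE for each Fourier coefficient.

*The electrolyte.* Expand in the orthonormal Neumann eigenfunctions of $-\partial_x(D_e\partial_x)$, with eigenvalues $\lambda_k\ge0$. If $a_k$ are the coefficients of $c$, then $\sum(1+\lambda_k)a_k^2=\int(c^2+D_ec_x^2)$, which is equivalent to $\|c\|_{H^1}^2$. The solution has coefficients
$$
a_k(t)=e^{-\lambda_kt}a_k(0)+\alpha_e\int_0^te^{-\lambda_k(t-s)}j_k(s)\,ds .
$$
By Cauchy–Schwarz,
$$
(1+\lambda_k)\sup_ta_k(t)^2\le2(1+\lambda_k)a_k(0)^2+\alpha_e^2(2\tau+1)\int_0^\tau j_k^2\,ds .
$$
Summing over $k$ gives convergence in $C([0,\tau];H^1)$ and the required bound.

*One particle: the estimate.* Let $v$ be a smooth radial solution of $v_t=D_s\Delta v$ in the ball $B$ of radius $R$. Let $v_0$ be its initial value and $\gamma=-D_sv_r|_{r=R}$ its flux. For real $n\ge2$, set
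$$
V=\|v_0\|+\|\gamma\|\left(\frac{R}{nD_s}\Big(\frac rR\Big)^n+\frac{(n+1)t}{R}\right).
$$
Since $\Delta r^n=n(n+1)r^{n-2}$, each function $Z=V\pm v$ satisfies $Z_t\ge D_s\Delta Z$, $Z_r|_{r=R}\ge0$ and $Z|_{t=0}\ge0$. Multiplying by the negative part of $Z$ and integrating gives $Z\ge0$. The choice $n=2\sqrt{t_I/\tau}$ yields
$$
\|v\|\le\|v_0\|+C\sqrt\tau\,\|\gamma\|. \tag{12}
$$

*One particle: existence.* We show that the data $(v_0,\gamma)$ of smooth solutions are dense in $C[0,R]\times C[0,\tau]$. For $k\ge1$, the heat polynomial
$$
\sum_{l=0}^k\frac{(D_st)^l}{l!}\,\Delta^l r^{2k}
$$
has a flux of degree exactly $k-1$ in $t$. So every polynomial flux occurs.

Adding separated solutions changes the initial value by any finite combination of radial Neumann eigenfunctions, and leaves the flux unchanged. These combinations are dense in $C[0,R]$. Indeed, for a smooth function that is constant near $0$ and $R$, the eigenfunction expansion and its Laplacian both converge in $L^2(B)$. The expansion then converges uniformly, because every smooth radial $\zeta$ satisfies
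$$
|\zeta'(r)|=r^{-2}\Big|\int_0^rs^2\Delta\zeta\,ds\Big|\le r^{-1/2}\|\Delta\zeta\|_{L^2(B)}.
$$

By (12), the solutions for approximating data converge uniformly. They also converge in $L^2(0,\tau;H^1(B))$, by the energy inequality
$$
D_s\int_0^\tau\!\!\int_B|\nabla v|^2\le\tfrac12\int_Bv_0^2+\tau|\partial B|\,\|\gamma\|\,\|v\|
$$
applied to differences. The limit is a continuous weak solution satisfying (12).

*All particles.* The data $(u_0(x,\cdot),\alpha_sj(x,\cdot))$ depend continuously on $x$ in the sup norm. Linearity and (12) show that $u$ is jointly continuous and obeys (11). ∎

## 5. Proof of the theorem

Let $\Omega\subset X\times\mathbb R$ be the open set of admissible pairs $(y,q)$. For such a pair, solve for the potentials and put $N(y,q)=(j,\theta)$.

The map $N:\Omega\to C(J)\times\mathbb R$ is locally Lipschitz. For $j$ this is Proposition 2 and the embedding $H^1(0,L)\subset C[0,L]$. For $\theta$ we also use (H4) and $\varphi_e=\psi+\alpha_\varphi Tf(c)$. Here $c\mapsto f(c)$ is locally Lipschitz in $H^1$, since
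$$
(f(c)-f(\hat c))'=f'(c)(c'-\hat c')+(f'(c)-f'(\hat c))\hat c'.
$$

Consider a time interval that starts at $t_1$ and on which $q$ is continuous. By Proposition 2 and Lemma 3, a solution there is the same thing as a continuous path $y$ with $(y,q)\in\Omega$ and
$$
y=G\big(y(t_1),N(y,q)\big). \tag{13}
$$

**(a)** Admissibility is necessary by Proposition 2. Conversely, let $t_1<t_I$ and $(y_1,q(t_1+))\in\Omega$. Choose $\varepsilon\in(0,1)$ and $K$ so that $N$ is defined, bounded by $K$ and $K$-Lipschitz on
$$
\|y-y_1\|_X\le\varepsilon,\qquad |q-q(t_1+)|\le\varepsilon .
$$
For all small $\tau$, the function $q$ is continuous and obeys this bound on $[t_1,t_1+\tau]$, and
$$
\sup_t\|G(y_1,0)-y_1\|_X\le\varepsilon/2,\qquad C_0K\sqrt\tau\le\varepsilon/2 .
$$
By linearity and (11), the map $y\mapsto G(y_1,N(y,q))$ is then a contraction of the closed $\varepsilon$-ball about $y_1$ in $C([t_1,t_1+\tau];X)$. Its fixed point is a solution.

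Any solution starting from $y_1$ lies in this ball when $\tau$ is small. So two solutions that agree up to $t_1$ agree slightly longer. By continuity they agree wherever both are defined. The union of all solutions is the maximal solution, with the jumps of $q$ as its partition.

**(b)** Suppose that $t_*<t_I$, that none of (6) holds, and that $w$ is bounded. The extrema in (6) are monotone in $t$, so (7) holds on $[0,t_*)$ for some $M$. Enlarge $M$ so that $|w|<M$. Since $w$ is balanced, (8) holds too. Thus $p(t)\in P_M$ for all $t<t_*$, and $j$ is bounded.

We first show that $(c,u)$ has a limit at $t_*$. Choose $t_1<t_*$ so that $q$ has no jump in $[t_1,t_*)$. For $s\in[t_1,t_*)$, solve (1)–(2) on $[t_1,t_*]$ with initial value $(c,u)(t_1)$ and the frozen source $j(\min(t,s))$. The solutions for $s<s'$ both equal $(c,u)$ up to time $s$. By (11), they differ afterwards by at most $C\sqrt{t_*-s}$. As $s\uparrow t_*$ they therefore converge uniformly, in $H^1(0,L)\times C(\mathcal D)$, to a continuous extension of $(c,u)$.

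Since $T$ and $q$ are bounded, the orbit of $(y,q)$ now has compact closure. This closure lies in $\Omega$, because $\overline{P_M}\subset P_{M+1}$. So $N$ is bounded on the orbit. Hence $T'$ is bounded, and $T$ also has a limit.

Thus $y(t_*-)$ exists, $(y(t_*-),q(t_*-))\in\Omega$, and (13) holds on $[t_1,t_*]$. If $(y(t_*-),q(t_*+))$ were admissible, the construction in (a) would extend the solution. So $q$ jumps at $t_*$ to an inadmissible value.

**(c)** Now $g(x,c,b,T,s)\to\pm\infty$ as $s\to\pm\infty$. The divergence is uniform on compact sets of $(x,c,b,T)$. Indeed, for each $\Lambda$ the open sets $\{g(\cdot,s)>\Lambda,\ g(\cdot,-s)<-\Lambda\}$ increase with $s$ and cover any such compact set.

Consequently, for each $M$ there is an $M'$ such that every $p$ satisfying (7) lies in $P_{M'}$. So all data in the physical range are admissible. If none of (6) holds, then $p(t)$ stays in one $P_{M'}$, and $w$ is bounded by Proposition 2. Both kinds of saturation are excluded, and (b) gives $t_*=t_I$. ∎

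## 6. Admissibility and saturation cannot be omitted

Take electrodes of length $1$, $t_I=1$, and
$$
\bar j=\arctan\eta,\quad U=0,\quad F_T=0,\quad c_0=1,\quad u_0=c_{\max}/2,\quad T_0=T_{\rm amb}>0,
$$
with $D_e=\sigma=\kappa=1$ and $f=\ln$. All hypotheses of [1, Theorem 1] hold. Testing (5) with the indicator of $J_-$ gives $\int_{J_-}j=q$. So the potentials can exist only if $|q|<\pi/2$, which is exactly admissibility here.

1. For $q\equiv\pi/2$ there is no solution on any time interval.
2. Fix $t_0\in(0,1)$, and let $q=0$ before $t_0$ and $q=\pi/2$ afterwards. The solution is the constant equilibrium with $j=0$. It ends at $t_0$, and none of (6) holds.
3. Let $q(t)=\pi t/(2t_0)$, again with $t_0\in(0,1)$. Then $0<t_*\le t_0$. Since $|j|<\pi/2$ and $\theta=0$, estimate (11) gives $\|y(t)-y_0\|_X\le C\sqrt{t_0}$, with $C$ independent of $t_0$. For small $t_0$ none of (6) holds, and (b) shows that $w$ is unbounded.

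The gap in [1] is the coercivity claim in the proof of its Proposition 2.16. The constant in the monotonicity estimate there depends on the potentials themselves.

The first example generalizes. Suppose $\bar j$ does not depend on $x$ within each electrode and fails to be onto for some $(c,b,T)$. Then those constant initial data and a suitable constant current admit no solution. For such fluxes, the hypothesis in (c) is thus necessary and sufficient for the printed theorem to hold for all data.

**Scope.** Theorems 2–4 of [1] concern special fluxes and are not reproved here. The global existence claim of Theorem 4 cannot hold for arbitrary currents, whatever the flux. The maximum principle gives $0<u<c_{\max}$ for every solution, and the lithium balance (see also [1, §8.1]) reads
$$
\frac{d}{dt}\int_{J_-}\int_0^Ru\,r^2\,dr\,dx=-\alpha_sR^2q .
$$
A constant current $q\ne0$ therefore forces $t_*\le c_{\max}L_1R/(3\alpha_s|q|)$, with $R$ and $\alpha_s$ taken on $J_-$.
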